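# A short proof of well-posedness for the electrostatically driven soap film bridge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Schmitz's local well-posedness theorem for a soap film bridge in an electric field. It rests on one multiplicative estimate for the electrostatic force and uses only Sobolev spaces of order 0, 1 and 2. It also gives the global existence criterion and covers the endpoint $q=2$. A separate short argument proves her non-existence theorem for large voltages, without the restriction on the aspect ratio.

## 1. Introduction

Fix $\sigma>0$, $\lambda\ge0$ and $2\le q<\infty$. Let $I=(-1,1)$ and $D=\{v\in W^{2,q}(I):v(\pm1)=0\}$, and write $\|\cdot\|_p$ for $L^p$ norms. For a profile $v$ with $|v|<1$ and $v(\pm1)=0$, put
$$\Omega(v)=\{(z,r):z\in I,\ 1+v(z)<r<2\}.$$
The electrostatic potential $\psi=\psi_v$ solves
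$$\mathcal L\psi:=(r\psi_r)_r+\sigma^2r\psi_{zz}=0\ \text{ in }\Omega(v),\qquad \psi=\frac{\ln(r/(1+v))}{\ln(2/(1+v))}\ \text{ on }\partial\Omega(v).\tag{1}$$
The film evolves by
$$u_t=a(u_z)u_{zz}+G(u),\qquad u(t,\pm1)=0,\qquad |u|<1,\qquad u(0)=u_0,\tag{2}$$
where $a(p)=\sigma^2/(1+\sigma^2p^2)$ is the derivative of $\Theta(p)=\sigma\arctan(\sigma p)$, and
$$G(v)=-\frac1{1+v}+\lambda g(v),\qquad g(v)=(1+\sigma^2v'^2)^{3/2}\,|\partial_r\psi_v(z,1+v)|^2 .$$
For $0<\kappa<1$ let $S(\kappa)=\{v\in D:\|v\|_{W^{2,q}}\le1/\kappa,\ |v|\le1-\kappa\}$.

**Theorem 1.** *For every $u_0\in D$ with $|u_0|<1$, problem (1)–(2) has a unique maximal solution with*
$$u\in C^1([0,T_{\max});L^q(I))\cap C([0,T_{\max});D),\qquad \psi_{u(t)}\in H^2(\Omega(u(t)))\ \text{ for each }t.$$
*For each $\kappa$ there is $T(\kappa)>0$ such that $u(t)\in S(\kappa)$ implies $T_{\max}\ge t+T(\kappa)$. In particular, $T_{\max}=\infty$ if on each bounded time interval the solution stays in some $S(\kappa)$.*

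**Theorem 2.** *For all $\sigma>0$ and $\delta\in(0,1]$ there are $\lambda_*,C_*>0$, depending only on $\sigma$ and $\delta$, such that $\lambda\ge\lambda_*$ and $1+u_0\ge\delta$ imply $T_{\max}\le C_*\lambda^{-1/2}$.*

### Previous results

For $q>2$, Theorem 1 is due to Schmitz [1, Theorem 1.1 and Corollary 1.2]. Her proof, the only one I know of, adapts the method developed by Escher, Laurençot and Walker [2] for a model of a microelectromechanical system (MEMS).

She also proved that $T_{\max}<\infty$ for large $\lambda$ when $\sigma=\cosh(c)/c$ for some $c>0$ and $1+u_0$ lies above the catenoid $\cosh(cz)/\cosh c$ [1, Theorem 1.3]. This follows from Theorem 2 with $\delta=1/\cosh c$.

### What is new

The main contribution is a simpler proof of Theorem 1. Its key step is the estimate
$$\|G(v)-G(\tilde v)\|_q\le C\|v-\tilde v\|_2^{\theta}\,\|v''-\tilde v''\|_2^{1-\theta},\qquad\theta=\frac1{8q}.$$
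This is obtained by estimating the difference of two potentials once in $H^1$ and once in $H^2$. It makes the force Hölder continuous in time, which gives the required regularity. It also lets the force be absorbed in an $L^2$ energy inequality, which gives contraction and uniqueness.

| Step | In [1] | Here |
|---|---|---|
| $H^2$ bound for the potential | Regularity on convex domains, by localization and approximation of domains and coefficients | An identity for $2\times2$ matrices, and sine series |
| Dependence of the force on the film | Fractional and negative-order spaces, operator interpolation, a multiplication theorem | A trace inequality |
| Fixed point | Uniform and perturbation estimates for evolution operators on interpolation spaces | One fixed semigroup and an energy inequality |

The case $q=2$ and the wider scope of Theorem 2 are by-products.

Several ingredients are classical.

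- The Hessian determinant argument in Lemma 3 goes back to Bernstein; see [6, Chapter 12] and [7, §4.3.1]. Laurençot and Walker used related identities for MEMS potentials [5], and obtained $H^2$ potentials for clamped $H^2$ profiles [4].
- Lemma 5 is standard linear theory [8, Chapters 4 and 6]. We include its proof.
- Bounding in a strong norm and contracting in a weak one is Kato's scheme [9].
- In Theorem 2, the logarithmic functional comes from [1], and the use of a flux bound from [1, 3].

Besides basic facts on Sobolev spaces, we quote three textbook results: the Gagliardo–Nirenberg inequality, the method of continuity, and the generation theorem for analytic semigroups. Each is stated where it is used.

## 2. The electrostatic force

### Three inequalities

For $w\in H^2\cap H^1_0(I)$ we have $\|w'\|_2^2\le\|w\|_2\|w''\|_2$. Since $w'$ has a zero, also $\|w'\|_\infty^2\le2\|w'\|_2\|w''\|_2$. Hence
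$$\|w\|_{C^1}\le C\|w\|_2^{1/4}\|w''\|_2^{3/4}\le C\|w''\|_2.\tag{3}$$

Let $Q=I\times(0,1)$, with coordinates $(z,y)$. For $f\in H^1(Q)$, $2\le p<\infty$, and any horizontal or vertical cross-section $\ell$ of $\overline Q$,
$$\|f\|_{L^p(\ell)}\le C_p\|f\|_2^{1/p}\|f\|_{H^1}^{1-1/p}.\tag{4}$$
Indeed, the fundamental theorem of calculus and Cauchy–Schwarz give $\int_\ell|f|^p\le C\|f\|_{2p-2}^{p-1}\|f\|_{H^1}$. The planar Gagliardo–Nirenberg inequality states that $\|f\|_{2p-2}^{p-1}\le C\|f\|_2\|f\|_{H^1}^{p-2}$.

Taking $p=2$ on vertical sections, we get for any $\beta=\beta(z)\in L^2(I)$
$$\|\beta f\|_{L^2(Q)}\le C\|\beta\|_2\,\|f\|_2^{1/2}\|f\|_{H^1}^{1/2}.\tag{5}$$

### Flattening the domain

For $M\ge1$ let
$$\mathcal K_M=\{v\in H^2\cap H_0^1(I):\ \|v''\|_2\le M,\ |v|\le1-1/M\}.$$
Its elements satisfy $|v'|\le2M$. In the rest of this section $v,\tilde v\in\mathcal K_M$ and $w=v-\tilde v$. The constants $c,C>0$ depend only on $M,q,\sigma,\lambda$.

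Map $Q$ onto $\Omega(v)$ by $\Phi(z,y)=(z,R)$, where $R=1+y+(1-y)v(z)$. Changing variables in the weak formulation turns (1) into the following problem for $\phi=\psi\circ\Phi$:
$$L_v\phi:=\operatorname{div}(A_v\nabla\phi)=0\ \text{ in }Q,\qquad\phi=\phi_0:=\log_2(1+y)\ \text{ on }\partial Q,\tag{6}$$
where
$$A_v=R\begin{pmatrix}\sigma^2R_y&-\sigma^2R_z\\-\sigma^2R_z&(1+\sigma^2R_z^2)/R_y\end{pmatrix},\qquad\det A_v=\sigma^2R^2.$$
The matrix $A_v$ is a smooth, positive definite function of $(y,v,v')$, and this triple ranges in a compact convex set. Therefore
$$c\,\mathrm{Id}\le A_v\le C\,\mathrm{Id},\qquad|\nabla A_v|\le C(1+|v''|),\tag{7}$$
$$|A_v-A_{\tilde v}|\le C\|w\|_{C^1},\qquad|\nabla(A_v-A_{\tilde v})|\le C\big(|w''|+(1+|v''|)\|w\|_{C^1}\big).\tag{8}$$
By (5) and (7), $\|L_v\phi\|_2\le C\|\phi\|_{H^2}$ for all $\phi\in H^2(Q)$.

Moreover, $\psi\in H^2(\Omega(v))$ if and only if $\phi\in H^2(Q)$. Indeed, the bi-Lipschitz map $\Phi$ preserves $H^1$, and $\nabla\phi=(D\Phi)^T(\nabla\psi)\circ\Phi$. The entries of $D\Phi$ and $(D\Phi)^{-1}$ are bounded, with gradients at most $C(1+|v''|)$. By (5), multiplication by them preserves $H^1(Q)$.

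**Lemma 3.** *The map $L_v:H^2\cap H^1_0(Q)\to L^2(Q)$ is bijective, and $\|\chi\|_{H^2}\le C\|L_v\chi\|_2$.*

*Proof.* Every $\chi\in H^2\cap H_0^1(Q)$ satisfies
$$\int_Q\det\nabla^2\chi=0.\tag{9}$$
To see this, let $\chi_{jk}$ be its coefficients in the orthonormal basis $\sqrt2\sin(\alpha_j(z+1))\sin(\beta_ky)$, where $\alpha_j=j\pi/2$ and $\beta_k=k\pi$. Integrate by parts, using $\chi=0$ on $\partial Q$. The functions $\chi_{zz}$ and $\chi_{yy}$ have coefficients $-\alpha_j^2\chi_{jk}$ and $-\beta_k^2\chi_{jk}$. The function $\chi_{zy}$ has coefficients $\alpha_j\beta_k\chi_{jk}$ in the corresponding cosine basis. By Parseval, $\int\chi_{zz}\chi_{yy}=\int\chi_{zy}^2$, which is (9).

A symmetric $2\times2$ matrix $X$ satisfies $(\operatorname{tr}X)^2=|X|^2+2\det X$, where $|X|$ is the Frobenius norm. Take $X=A_v^{1/2}(\nabla^2\chi)A_v^{1/2}$ and divide by $\det A_v$:
$$\frac{(\operatorname{tr}(A_v\nabla^2\chi))^2}{\det A_v}\ge c|\nabla^2\chi|^2+2\det\nabla^2\chi.$$
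Integrating and using (9), (7) and (5), we get
$$\|\nabla^2\chi\|_2\le C\|L_v\chi\|_2+C\|(1+|v''|)\nabla\chi\|_2\le C\|L_v\chi\|_2+C\|\chi\|_{H^1}^{1/2}\|\chi\|_{H^2}^{1/2}.$$
Testing $L_v\chi$ with $\chi$ gives $\|\chi\|_{H^1}\le C\|L_v\chi\|_2$. Young's inequality now yields the estimate.

Only (7) was used, so the estimate holds uniformly for the operators $(1-\tau)\Delta+\tau L_v$, $0\le\tau\le1$. The method of continuity [6, Theorem 5.2] says that under such a uniform estimate, one endpoint operator is onto if the other is. The Laplacian is onto by sine series. ∎

Thus (6) has exactly one $H^2$ solution, $\phi_v=\phi_0-L_v^{-1}(L_v\phi_0)$, and $\|\phi_v\|_{H^2}\le C$. Consequently (1) has exactly one $H^2$ solution.

**Proposition 4.** *We have $\|G(v)\|_q\le C$ and, with $\theta=1/(8q)$,*
$$\|a(v')-a(\tilde v')\|_\infty+\|G(v)-G(\tilde v)\|_q\le C\|w\|_2^{\theta}\|w''\|_2^{1-\theta}.\tag{10}$$

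*Proof.* The difference $\chi=\phi_v-\phi_{\tilde v}$ lies in $H^2\cap H^1_0(Q)$ and solves
$$L_v\chi=\operatorname{div}E,\qquad E=(A_{\tilde v}-A_v)\nabla\phi_{\tilde v}.$$
By (8), (5) and (3), $\|E\|_2\le C\|w\|_{C^1}$ and $\|\operatorname{div}E\|_2\le C\|w''\|_2$. Testing with $\chi$ and applying Lemma 3 give, respectively,
$$\|\chi\|_{H^1}\le C\|w\|_{C^1},\qquad\|\chi\|_{H^2}\le C\|w''\|_2.$$
By (4), the traces $e_v=\partial_y\phi_v(\cdot,0)$ therefore satisfy
$$\|e_v\|_{2q}\le C,\qquad\|e_v-e_{\tilde v}\|_{2q}\le Cd,\qquad d:=\|w\|_{C^1}^{1/(2q)}\|w''\|_2^{1-1/(2q)}.$$
Now
$$G(v)=-\frac1{1+v}+\lambda\,\frac{(1+\sigma^2v'^2)^{3/2}}{(1-v)^2}\,e_v^2 .$$
The two fractions and $a(v')$ are smooth functions of $(v,v')$. They are bounded, and they change by at most $C\|w\|_{C^1}\le Cd$ when $v$ is replaced by $\tilde v$. By Hölder's inequality, $\|G(v)\|_q\le C$ and the left side of (10) is at most $Cd$. Finally, (3) gives $d\le C\|w\|_2^\theta\|w''\|_2^{1-\theta}$. ∎

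## 3. The linear equation

Write $\mathbb E_T=C^1([0,T];L^q(I))\cap C([0,T];D)$, and keep $\theta=1/(8q)$.

**Lemma 5.** *For $0<\nu\le1$ there are $\varepsilon,K>0$, depending only on $\nu$ and $q$, with the following property. Let $b:[0,T]\to C(\overline I)$ and $f:[0,T]\to L^q(I)$ satisfy $\nu\le b(0)\le1/\nu$ and*
$$\|b(t)-b(s)\|_\infty+\|f(t)-f(s)\|_q\le\varepsilon\,(|t-s|/T)^\theta.$$
*Then for each $u_0\in D$ the problem $u_t=bu_{zz}+f$, $u(0)=u_0$, has a solution $u\in\mathbb E_T$ with*
$$\|u_t(t)\|_q+\|u_{zz}(t)\|_q\le K\big(1+\|u_0''\|_q+\|f(0)\|_q\big)\qquad(0\le t\le T).$$

*Proof.* Constants here depend only on $\nu$ and $q$.

**The semigroup.** Let $b_0=b(0)$, and let $B=b_0\partial_z^2$ with domain $D$. Give $L^q$ the equivalent norm $\|w\|=(\int|w|^q/b_0)^{1/q}$. For complex-valued $w\in D$ and $\mu\in\mathbb C$,
$$\int(\mu w-Bw)\frac{|w|^{q-2}\bar w}{b_0}=\mu\|w\|^q+\int\Big(|w|^{q-2}|w'|^2+(q-2)|w|^{q-4}\operatorname{Re}(\bar ww')\,\bar ww'\Big).$$
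The last integral lies in the sector $\Sigma=\{\xi:|\operatorname{Im}\xi|\le q\operatorname{Re}\xi\}$. By Hölder's inequality,
$$\operatorname{dist}(-\mu,\Sigma)\,\|w\|\le\|(\mu-B)w\|.$$
Integrating twice shows that $B$ has a compact inverse, so $\mu-B$ is bijective whenever it is injective. Hence $\|(\mu-B)^{-1}\|\le C/|\mu|$ on a sector $|\arg\mu|<\pi/2+\omega$, with $\omega=\omega(q)>0$.

The generation theorem [8, §2.1] says that a densely defined operator with this bound generates a strongly continuous analytic semigroup $P(t)$ satisfying
$$\|B^kP(t)\|\le Ct^{-k}\qquad(k=0,1,2),$$
with constants depending only on the resolvent bound and $\omega$.

**Frozen coefficient.** Let $Y$ be the Banach space of continuous $h:[0,T]\to L^q$ with
$$\|h\|_Y=\sup_t\|h(t)\|+\sup_{0\le s<t\le T}\frac{\|h(t)-h(s)\|}{(1-s/t)^\theta}<\infty.$$
For $h\in Y$ put $u^h(t)=P(t)u_0+\int_0^tP(t-\tau)h(\tau)\,d\tau$. We claim that $Bu^h\in Y$ and
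$$\|Bu^h\|_Y\le C_0(\|Bu_0\|+\|h\|_Y).\tag{11}$$
The integral
$$J(t)=\int_0^tBP(t-\tau)(h(\tau)-h(t))\,d\tau$$
converges absolutely, with
$$\|J(t)\|\le C\int_0^1\|h(t-tx)-h(t)\|\,\frac{dx}x\le C\|h\|_Y.$$
Dominated convergence gives $J(t)\to0$ as $t\to0$. Since $B$ is closed, $u^h(t)\in D$ and
$$Bu^h(t)=P(t)(Bu_0+h(t))-h(t)+J(t).$$
The first two terms obey the bound (11), because $\|P(t)-P(s)\|\le C(1-s/t)$.

For the increments of $J$, the sup bound handles $s<t/2$. For $t/2\le s<t$ and $\eta=t-s$, write
$$\begin{aligned}J(t)-J(s)={}&\int_s^tBP(t-\tau)(h(\tau)-h(t))\,d\tau+(P(t)-P(\eta))(h(s)-h(t))\\&+\int_0^s\big(BP(t-\tau)-BP(s-\tau)\big)(h(\tau)-h(s))\,d\tau.\end{aligned}$$
The first two terms have norm at most $C\|h\|_Y(\eta/t)^\theta$. The bound on $B^2P$ gives $\|BP(x+\eta)-BP(x)\|\le C\eta/(x(x+\eta))$. So the third term has norm at most
$$C\|h\|_Y\,s^{-\theta}\int_0^\infty\frac{\eta\,x^{\theta-1}}{x+\eta}\,dx\le C\|h\|_Y(\eta/t)^\theta.$$
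This proves (11). Since $u^h(t)=u_0+B\int_0^tu^h+\int_0^th$ and $Bu^h$ is continuous, we have $u^h\in\mathbb E_T$ and $u^h_t=Bu^h+h$.

**Variable coefficient.** It remains to solve
$$h=f+(b/b_0-1)Bu^h$$
in $Y$. Multiplication by $b/b_0-1$ has norm at most $2\varepsilon/\nu$ on $Y$, and $\|f\|_Y\le C(\|f(0)\|_q+\varepsilon)$. Take $\varepsilon=\nu/(4C_0)$. By (11), the right side is then a contraction in $h$ with constant $1/2$. Its fixed point satisfies $\|h\|_Y\le2\|f\|_Y+\|Bu_0\|$, and (11) gives the stated bound for $u=u^h$. ∎

## 4. Proof of Theorem 1

We iterate the linear problem
$$u_t=a(v_z)u_{zz}+G(v).\tag{12}$$

**Step 1: energy inequality and uniqueness.** Let $u,\tilde u\in\mathbb E_T$ solve (12) for $v,\tilde v:[0,T]\to\mathcal K_M$ respectively, and suppose $\|\tilde u_{zz}\|_2\le M$. Put $U=u-\tilde u$, $w=v-\tilde v$ and $\gamma=a(2M)>0$. Then $a(v_z)\ge\gamma$ and
$$U_t-a(v_z)U_{zz}=F:=(a(v_z)-a(\tilde v_z))\tilde u_{zz}+G(v)-G(\tilde v).$$
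By (10), $\|F\|_2\le C\|w\|_2^\theta\|w_{zz}\|_2^{1-\theta}$. Integrating by parts in the difference quotient shows that $\frac d{dt}\|U_z\|_2^2=-2\int U_tU_{zz}$. The inequalities of Young and Poincaré now give
$$\frac d{dt}\|U_z\|_2^2+\gamma\|U_{zz}\|_2^2\le\frac1\gamma\|F\|_2^2\le\frac\gamma4\|w_{zz}\|_2^2+C_M\|w_z\|_2^2.\tag{13}$$

Any two solutions of (2) in $\mathbb E_T$ take values in a common $\mathcal K_M$, by compactness of $[0,T]$. For them $U=w$, so (13) gives $\|U_z(t)\|_2^2\le e^{C_Mt}\|U_z(0)\|_2^2$. This proves uniqueness of $u$. Uniqueness of the potential was shown in Section 2.

**Step 2: an invariant set.** Choose $\kappa$ with $u_0\in S(\kappa)$. Since $S(\kappa)\subset\mathcal K_{2/\kappa}$, we have $\nu\le a(u_0')\le1/\nu$ and $\|G(u_0)\|_q\le C$, uniformly on $S(\kappa)$. Take $\varepsilon$ and $K$ from Lemma 5. Then fix $M=M(\kappa)\ge2/\kappa$ such that
$$2K\big(1+\|u_0''\|_q+\|G(u_0)\|_q\big)\le M\qquad\text{for all }u_0\in S(\kappa).$$

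Give the Banach space $Z=C([0,T];H_0^1(I))\cap L^2(0,T;H^2(I))$ the equivalent norm
$$\|w\|_Z^2=\sup_{0\le t\le T}\Big(\|w_z(t)\|_2^2+\gamma\int_0^t\|w_{zz}\|_2^2\,d\tau\Big),$$
and let
$$\mathcal V=\{v\in Z:\ v(0)=u_0,\ \ v(t)\in\mathcal K_M,\ \ \|v(t)-v(s)\|_2\le M|t-s|\ \text{ for all }s,t\}.$$
This set contains the constant function $u_0$. It is closed in $Z$, because $\mathcal K_M$ is closed in $H^1_0$ by weak compactness in $H^2$.

For $v\in\mathcal V$, (10) shows that $b=a(v_z)$ and $f=G(v)$ satisfy
$$\|b(t)-b(s)\|_\infty+\|f(t)-f(s)\|_q\le C_M|t-s|^\theta.$$
If $C_MT^\theta\le\varepsilon$, Lemma 5 gives a solution $u\in\mathbb E_T$ of (12) with $u(0)=u_0$. Since $\|\cdot\|_2\le2\|\cdot\|_q$ on $I$, it satisfies
$$\|u_t\|_2+\|u_{zz}\|_2\le M.$$
It is unique by (13) with $w=0$; call it $\Lambda v$. By (3), $\|u(t)-u_0\|_\infty\le CMT^{1/4}$. For small $T$ this gives $|u|\le1-\kappa/2\le1-1/M$. Thus $\Lambda$ maps $\mathcal V$ into $\mathcal V\cap\mathbb E_T$.

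**Step 3: contraction.** Integrating (13) gives
$$\|\Lambda v-\Lambda\tilde v\|_Z^2\le\big(\tfrac14+C_MT\big)\|v-\tilde v\|_Z^2.$$
So $\Lambda$ is a contraction for some $T=T(\kappa)>0$ that is uniform over $u_0\in S(\kappa)$. Its fixed point lies in $\mathbb E_T$ and solves (2). By Section 2, $\psi_{u(t)}\in H^2(\Omega(u(t)))$ for each $t$.

**Step 4: continuation.** By uniqueness, the local solutions combine into one maximal solution. If $u(t)\in S(\kappa)$, we can restart at $t$ and continue for time $T(\kappa)$. The one-sided time derivatives agree at $t$ by (2), so the joined solution has the required regularity. Hence $T_{\max}\ge t+T(\kappa)$. ∎

## 5. Proof of Theorem 2

Write $\rho=1+u$, $W=(1+\sigma^2u_z^2)^{1/2}$ and $g=g(u)$. We work on the time interval $0\le t<t_1:=\min(T_{\max},\delta^2/4)$.

**The film stays outside a shrinking cylinder.** Let $r_0(t)=(\delta^2-2t)^{1/2}$, so that $r_0'=-1/r_0$. The function $k=(r_0-\rho)_+$ vanishes at $t=0$ and at $z=\pm1$. Since $g\ge0$ and $p\,\Theta(p)\ge0$,
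$$\frac12\frac d{dt}\int_Ik^2\le-\int_{\{k>0\}}u_z\Theta(u_z)+\int_Ik\Big(\frac1\rho-\frac1{r_0}\Big)\le\int_I\frac{k^2}{\rho\,r_0}.$$
Gronwall's inequality on compact time intervals gives $k=0$. Hence $\rho\ge r_0\ge\delta/2$.

**A flux bound.** Let $m=\sigma\pi$ and
$$\zeta(z,r)=\cos(\pi z/2)\,\big((2/r)^m-1\big).$$
For $0<r\le2$ we have $\zeta\ge0$ and
$$\mathcal L\zeta\ge m^2\cos(\pi z/2)\,(2/r)^m\Big(\frac1r-\frac r4\Big)\ge0.$$
Also $\psi=\psi_u\ge0$, as testing (1) with its negative part shows. Let $n$ be the outer unit normal of $\Omega(u)$, and put $\partial_N=r(\sigma^2n_z\partial_z+n_r\partial_r)$. Green's formula gives
$$0\le\int_{\Omega(u)}\psi\,\mathcal L\zeta=\int_{\partial\Omega(u)}(\psi\,\partial_N\zeta-\zeta\,\partial_N\psi).$$
The boundary has three parts.

- On $z=\pm1$ we have $\zeta=0$ and $\partial_N\zeta\le0$, so the contribution is at most $0$.
- On $r=2$ we have $\zeta=0$ and $\psi=1$, so the contribution is $-m\int_I\cos(\pi z/2)\,dz=-4\sigma$.
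- On the film we have $\psi=0$ and $\psi_z=-u_z\psi_r$, so the contribution is $\int_I\zeta\rho W^2\psi_r\,dz$.

On the film, $W^2|\psi_r|=\sqrt{Wg}$ and $\zeta\rho\le2(4/\delta)^m$. Therefore
$$\int_I\sqrt{Wg}\,dz\ge c_0:=2\sigma(\delta/4)^m.$$

**Conclusion.** For $x\ge0$ we have $\arctan x\ge x/\sqrt{1+x^2}$, so $u_z\Theta(u_z)\ge W-1/W\ge W-1$. Using also $|\Theta|\le\sigma\pi/2$ and $\delta/2\le\rho<2$, we obtain
$$\begin{aligned}\frac d{dt}\int_I\ln\rho&=\big[\Theta(u_z)\big]_{-1}^{1}+\int_I\frac{u_z\Theta(u_z)-1}{\rho^2}+\lambda\int_I\frac g\rho\\&\ge\int_I\Big(\frac W4+\frac{\lambda g}2\Big)-\sigma\pi-\frac{16}{\delta^2}\\&\ge c_0\sqrt{\lambda/2}-\sigma\pi-\frac{16}{\delta^2}.\end{aligned}$$
For $\lambda\ge\lambda_*(\sigma,\delta)$, the last expression is at least $c_0\sqrt\lambda/2$. The integral $\int_I\ln\rho$ is at least $2\ln\delta$ initially and never exceeds $2\ln2$. Hence
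$$t_1\le\frac{4\ln(2/\delta)}{c_0\sqrt\lambda}.$$
After increasing $\lambda_*$, the right side is smaller than $\delta^2/4$. Then $t_1=T_{\max}$, which proves the theorem. ∎
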